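\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newcommand{\E}{\mathbb{E}}

\title{Safety in Numbers: Proportional Cake Cutting\\ with Linearly Many Queries, with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of queries needed to give each of $n$ agents at least $1/n$ of her value for a cake. Deterministic protocols need $\Theta(n\log n)$ queries. Shah recently showed that $O(n)$ queries suffice in expectation. He asked whether they also suffice with high probability, both for a cake and for a burnt cake (a divisible chore). We answer both questions affirmatively, with a failure probability that is almost exponentially small. For every fixed $\varepsilon>0$ we prove that: (1)~a cake can be divided exactly proportionally by a protocol that makes $O(n)$ queries with probability at least $1-\exp(-n^{1-\varepsilon})$; (2)~the same holds for a burnt cake; (3)~in both problems, every protocol exceeds any given linear budget, on some input, with probability at least $\exp(-O(n))$.
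\end{abstract}

\section{Introduction}

Proportional cake cutting is the oldest problem of algorithmic fair division~\cite{Steinhaus}. An interval, the \emph{cake}, is to be shared by $n$ agents who value its parts differently. A division is \emph{proportional} if every agent receives at least $1/n$ of her value for the whole. In the mirror problem the interval is a \emph{burnt cake}: all of it must be assigned, and no agent may bear more than $1/n$ of her total cost.

A protocol learns about the agents through the evaluation and cut queries of Robertson and Webb~\cite{RW}. Even and Paz~\cite{EP84} achieved proportionality with $O(n\log n)$ queries, and deterministic protocols cannot do better~\cite{EP11,CF}. For a long time, randomized protocols with $O(n)$ queries were known only for a constant fraction of the proportional share~\cite{EP06,EPS}. This changed with the work of Shah~\cite{Shah}, who obtained exact proportionality with $O(n)$ \emph{expected} queries.

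An expectation says little about a single run. To be confident with probability $1-\delta$, one may restart the protocol whenever it runs for too long, but this takes a budget of $O(n\log(1/\delta))$ queries. For $\delta=1/n$ the budget is again that of Even and Paz. This leads to the following problem~\cite[Open Question~1]{Shah}, posed for both kinds of cake:
\begin{quote}
Is there an always-correct protocol and a single constant $c$ such that, on every input, the probability of making more than $cn$ queries tends to zero as $n$ grows?
\end{quote}
The difficulty lies in exactness. The agents' valuations may differ by arbitrarily small amounts in places that are hard to find, and a deficit of any size makes the division unacceptable.

\subsection{Results}

Our first theorem answers the question for a cake.

\begin{theorem}[Section~\ref{sec:cake}]\label{thm:cake}
For every $\varepsilon>0$ there are a constant $c$ and a randomized protocol with the following properties. The protocol always returns a complete proportional division of the cake into at most $cn$ intervals. On every profile, it makes at most $cn$ queries with probability at least $1-\exp(-n^{1-\varepsilon})$.
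\end{theorem}

The same method handles costs, although now no part of the cake may be set aside.

\begin{theorem}[Section~\ref{sec:burnt}]\label{thm:burnt}
Theorem~\ref{thm:cake} also holds for a burnt cake.
\end{theorem}

Both theorems extend to arbitrary real entitlements of at least $1/N$ each, with $N$ in place of $n$. In the equal case, one can also switch to Even--Paz after $cn$ queries, so that no run takes more than $O(n\log n)$ queries.

It is natural to ask how small the failure probability can be. The exponent $1-\varepsilon$ cannot be raised above $1$:

\begin{theorem}[Section~\ref{sec:lower}]\label{thm:lower}
Fix an integer $c\ge1$ and let $n$ be sufficiently large. For either problem, every always-correct protocol has a profile on which it makes more than $cn$ queries with probability at least $\exp(-O(c^2n))$.
\end{theorem}

The upper bounds come from an amplification step. We cut the cake into a sublinear number of cells and ask each agent about one cell only. With overwhelming probability, the answers certify that many agents can be served cell by cell, with no loss at all. The cells are then divided independently by a less reliable protocol, whose delays average out. This turns a protocol with failure probability $\exp(-n^{\alpha})$ into one with failure probability $\exp(-n^{1/(2-\alpha)})$. We start from Shah's protocol, which has $\alpha=0$ and which we use as a black box.

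Table~\ref{tab:summary} compares the guarantees.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Protocol & Cake & Share & Budget & Failure probability\\
\hline\hline
Even and Paz~\cite{EP84} & Both & Exact & $O(n\log n)$ & $0$\\
Edmonds, Pruhs and Solanki~\cite{EPS} & Good & Approximate & $O(n)$ & $O(n^{-k})$\\
Shah~\cite{Shah}, with restarts & Both & Exact & $O(n\log(1/\delta))$ & $\delta$\\
\hline\hline
Section~\ref{sec:cake} & Good & Exact & $O(n)$ & $\exp(-n^{1-\varepsilon})$\\
Section~\ref{sec:burnt} & Burnt & Exact & $O(n)$ & $\exp(-n^{1-\varepsilon})$\\
Section~\ref{sec:lower} (lower bound) & Both & Exact & $O(n)$ & $\ge\exp(-O(n))$\\
\hline
\end{tabular}
\caption{Query budgets for proportional division. ``Approximate'' means a constant fraction of the proportional share. ``Failure'' means not finishing within the budget. The hidden constants may depend on the fixed parameters $k$ and $\varepsilon$.}
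\label{tab:summary}
\end{table}

\subsection{Related work}

\subsubsection{Deterministic protocols and lower bounds}
Woeginger and Sgall~\cite{WS} proved that $\Omega(n\log n)$ queries are needed for connected pieces. Edmonds and Pruhs~\cite{EP11} extended the bound to disconnected pieces. See also Cseh and Fleiner~\cite{CF} for unequal shares, and Farhadi and Hajiaghayi~\cite{FH} for chores. For connected pieces the bound survives randomization~\cite{APT,Shah}, so our protocols have to return disconnected pieces. Our lower bound adapts the ternary value trees of~\cite{EP11} to constant depth and nearly uniform densities.

\subsubsection{Randomized protocols}
Edmonds and Pruhs~\cite{EP06} used balanced allocations to guarantee a constant fraction of the proportional share with $O(n)$ expected queries. Edmonds, Pruhs and Solanki~\cite{EPS} made this a high-probability guarantee. Our theorems take the corresponding step for exact proportionality.

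\subsubsection{The protocol of Shah}
The closest work is~\cite{Shah}. Besides its main result, we borrow its overall design: provisional divisions that settle part of the total entitlement, a recursion on the remainder, and a final merge. We also borrow cells delimited by random marks, quantile thresholds, a mixture of two ways to pick a cell, and a rounding step within each cell.

In~\cite{Shah} there are linearly many cells. They are calibrated against one random reference agent, and an attempt is shown to succeed with constant probability. What is new here is an attempt that uses no reference agent and fails with stretched-exponentially small probability (Lemma~\ref{lem:plan}), together with the amplification built on it (Lemma~\ref{lem:amp}).

\subsection{Paper structure}
Section~\ref{sec:model} fixes the model and states the known results that we use. Section~\ref{sec:tools} collects three tools. Theorems~\ref{thm:cake}, \ref{thm:burnt} and~\ref{thm:lower} are proved in Sections~\ref{sec:cake}, \ref{sec:burnt} and~\ref{sec:lower}.

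\section{Model and Notation}\label{sec:model}

The cake is $[0,1]$. Agent $i$ has a finite non-atomic measure $v_i$, which represents value for a cake and cost for a burnt cake. A \emph{division} of an interval partitions it into pieces $P_i$, each a finite union of intervals. It is \emph{proportional} if $v_i(P_i)\ge v_i([0,1])/n$ for all $i$. For a burnt cake the inequality is reversed.

An \emph{evaluation query} returns $v_i([x,y])$. A \emph{cut query}, given $x$ and $t\le v_i([x,1])$, returns a point $y$ with $v_i([x,y])=t$. If several points qualify, the agent may choose one by any measurable rule that depends on the history. Only queries are counted, and protocols may draw uniform real numbers. A protocol is \emph{always correct} if it stops with probability one and every division that it outputs, after any valid answers, is proportional.

We need unequal entitlements. A \emph{task of size $N$} consists of an interval $I$, agents with $v_i(I)>0$, and weights $w_i\ge1/N$ that sum to one. A \emph{solution} is a division of $I$ with $v_i(P_i)\ge w_iv_i(I)$ for all $i$, or with the reverse inequality for a burnt cake.

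To \emph{normalize} a task, ask for each $v_i(I)$ and rescale it to $1$. Then replace each agent $i$ by $\lfloor w_iN\rfloor$ copies that share her weight equally. This takes at most $N$ queries and leaves at most $N$ agents, all with weights in $[1/N,2/N)$. At the end, each original agent receives the union of her copies' pieces.

The next two facts hold for both kinds of cake.

\begin{fact}[Even and Paz~\cite{EP84}; see {\cite[Proposition~7]{Shah}}]\label{fact:EP}
An interval can be divided proportionally among $k$ agents, with at most one interval per agent, using at most $k+2k\lceil\log_2k\rceil$ queries.
\end{fact}

\begin{fact}[Shah~{\cite[Lemma~12, with the rounds of Lemmas~19 and~20]{Shah}}]\label{fact:Shah}
There are a constant $C_0$ and a randomized protocol with the following property. Suppose $k$ agents have measures of total $1$, and weights that sum to one and are at most twice the smallest weight. Then the protocol stops almost surely and returns a solution with at most $C_0k$ intervals. Its expected number of queries is at most $C_0k$, whatever rules the agents use to answer cut queries.
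\end{fact}

We also use the Chernoff bounds~\cite{DP}. If $X$ is a sum of independent random variables with values in $[0,M]$, then
\begin{equation}\label{eq:chernoff}
\E X\ge\lambda\ \Rightarrow\ \Pr[X\le\lambda/2]\le e^{-\lambda/(8M)},
\qquad
\E X\le\lambda\ \Rightarrow\ \Pr[X\ge2\lambda]\le e^{-\lambda/(3M)}.
\end{equation}

\section{Tools}\label{sec:tools}

\subsection{Light procedures}

Call a procedure \emph{$(A,T)$-light} if its number of queries $Q$ satisfies
\[
\E\,e^{Q/T}\le e^{A/T}
\]
for every input, conditional on any history before it starts. By Markov's inequality, such a procedure has $\Pr[Q\ge A+x]\le e^{-x/T}$. By Jensen's inequality, it is also $(A',T')$-light for all $A'\ge A$ and $T'\ge T$. A procedure that never makes more than $A$ queries is $(A,T)$-light for every $T$.

\begin{lemma}\label{lem:light}
\emph{(a)} Suppose boundedly many procedures are run in sequence and the $r$-th is $(A_r,T)$-light. Then the whole is $(\sum_rA_r,T)$-light.

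\emph{(b)} Suppose a trial makes at most $L$ queries and, given any history, fails with probability at most $q$. If $q(1+e^{L/T})\le1$, then repeating the trial until it succeeds is $(2L,T)$-light.
\end{lemma}

\begin{proof}
Part (a) follows by conditioning on the past, one procedure at a time. For (b), put $z=e^{L/T}$. The number of trials is dominated by a geometric variable, so $\E e^{Q/T}\le(1-q)z/(1-qz)$. This is at most $z^2$ because $(z-1)(1-q(z+1))\ge0$.
\end{proof}

A protocol has \emph{exponent $\alpha$}, with constant $C\ge1$, if on every task of size $N$ it returns a solution with at most $CN$ intervals and is $(CN,CN^{1-\alpha})$-light.

\begin{lemma}\label{lem:base}
For both kinds of cake, there is a protocol with exponent $0$.
\end{lemma}

\begin{proof}
Normalize the task. Run the protocol of Fact~\ref{fact:Shah}, restarting it whenever it wants to exceed $L=4C_0N$ queries. A trial fails with probability at most $1/4$, and $(1+e)/4<1$. Apply Lemma~\ref{lem:light}(b) with $T=L$.
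\end{proof}

\subsection{The merging lemma}

Divisions of the same interval can be averaged. This is a variant of~\cite[Lemma~10]{Shah} with rational weights, which needs no randomness.

\begin{lemma}[Merging Lemma]\label{lem:merge}
\emph{(a)} Let $P^1,\dots,P^B$ be divisions of $I$ with $E$ intervals in total. With $O(EB^2)$ queries, one can find a division into at most $BE$ intervals that gives each agent $i$ at least $\frac1B\sum_tv_i(P^t_i)$.

\emph{(b)} Let $P,P'$ be divisions of $I$ with $E$ intervals in total. With at most $96E$ queries, one can find a division into at most $3E$ intervals that gives each agent $i$ at least $\frac{47}{48}v_i(P_i)+\frac1{48}v_i(P'_i)$.

For a burnt cake, both statements hold with ``at most'' in place of ``at least''.
\end{lemma}

\begin{proof}
The common refinement has at most $E$ intervals, and we treat each such interval $J$ separately.

For (a), divide $J$ among its $B$ owners, counted with multiplicity, by Fact~\ref{fact:EP}.

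For (b), the owner of $J$ in $P'$ cuts it into $48$ intervals of equal measure to her. If her measure of $J$ is zero, we cut it arbitrarily. The owner of $J$ in $P$ evaluates these intervals and hands over the one that he values least, or the one that costs him most. He keeps the rest.

Summing over $J$ gives the claims.
\end{proof}

\subsection{The rounding lemma}

We will first settle a small amount of the weight of many agents. To shrink the task, we must concentrate these amounts so that almost every agent involved is settled in full. The next lemma is a variant of~\cite[Lemma~16]{Shah}.

\begin{lemma}[Rounding Lemma]\label{lem:round}
Consider an ordered list of agents with weights $w_i\in[a,2a]$ and amounts $0<x_i\le a/2$. There are amounts $x'_i\in[0,w_i]$, with the same total, such that:
\begin{enumerate}
\item At most four agents have $0<x'_i<w_i$, and each of them has $w_i-x'_i\ge a/4$.
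\item Either only the first $x'_i$ is positive, or every positive $x'_i$ is at least $a/4$.
\item $\sum_i\kappa_ix'_i\le\sum_i\kappa_ix_i$ for every nondecreasing sequence $\kappa$. The reverse inequality holds for every nonincreasing sequence $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Go through the list, and let $Y$ be the part of the total that has not yet been handed out. Set
\[
x'_i=\begin{cases}
w_i&\text{if }Y\ge w_i+a/4,\\
a/2&\text{if }3a/4<Y<w_i+a/4,\\
Y&\text{if }Y\le3a/4.
\end{cases}
\]
Each step hands out at least $\min\{Y,a/2\}$. So every prefix sum of $x'$ is at least the corresponding prefix sum of $x$, and the totals agree. Summation by parts gives (3).

The first two cases leave $Y\ge a/4$, which gives (2). The second case requires $3a/4<Y<9a/4$, so it occurs at most three times. The third case yields a positive amount at most once. In both of these cases $x'_i\le3a/4$, which gives (1).
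\end{proof}

\section{A cake and $n$ agents}\label{sec:cake}

The protocol has three layers. A \emph{plan} assigns fractions of cells to agents, on paper only. A \emph{round} turns a plan into a division. The full protocol runs a constant number of rounds and recurses on what remains.

\subsection{Finding a plan}\label{sub:plan}

Let $U$ be a set of $u$ agents whose measures have total $1$ on an interval $I$. Let $s$ be an integer with $2\le s\le u$, and put
\[
h=s/u,\qquad b=\lfloor u/s\rfloor+1 .
\]
Then $1/h\le b\le2/h$ and $b\le u$. An agent \emph{draws a mark} by cutting $I$ at a uniformly random fraction of her measure. The answer is almost surely unique, and its law is $v_i$.

\begin{algorithm}[h]
\caption{One attempt to find a plan.}\label{alg:plan}
\begin{enumerate}
\item Every agent draws a mark. Sort the marks and cut $I$ at every $s$-th one. Call the resulting cells $I_1,\dots,I_b$.
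\item Every agent $i$ independently picks a cell $I_{j(i)}$. With probability $1/2$ she picks it uniformly. Otherwise she draws a fresh mark and picks the cell that contains it. Let $G_j$ be the group of agents who picked $I_j$.
\item Every agent evaluates the cell she picked. Record $e_i=\min\{v_i(I_{j(i)}),\,256h\}$.
\item If a plan exists, return one. Otherwise, fail.
\end{enumerate}
\end{algorithm}

A \emph{plan} is a vector of fractions $f_i\ge0$ such that
\begin{equation}\label{eq:plan}
\sum_{i\in G_j}f_i=1\ \text{ for all }j,
\qquad
f_ie_i\le\frac{2^{17}}{u}\ \text{ for all }i,
\qquad
\sum_{i\in U}f_ie_i\ge1 .
\end{equation}
These are linear conditions on known numbers. So the last step of Algorithm~\ref{alg:plan} needs no queries, and an attempt makes at most $3u$ queries.

To see why a plan should exist, suppose that every agent values one cell slightly above $1/b$ and all other cells slightly below $1/b$. A random assignment then has total value $1$ in expectation, which is not enough. But about $u/b$ agents happen to pick their special cells, and we may give them extra-large fractions. Their gain is tiny, but the shortfall that it has to cover is tiny in the same proportion. The proof makes this argument for arbitrary measures.

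\begin{lemma}[Plan Lemma]\label{lem:plan}
Algorithm~\ref{alg:plan} fails with probability at most $4u\,e^{-s/1024}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cells are small.}
Let $\mu$ be the average of the $u$ measures. Partition $I$ into consecutive intervals of $\mu$-measure $2h$, followed by at most one lighter interval. Each full interval receives $2s$ marks in expectation. By~\eqref{eq:chernoff}, except with probability $ue^{-s/4}$, each has at least $s$ marks in its interior, and hence a cut. In that case no cell overlaps three of the intervals, so
\[
\mu(I_j)\le4h\quad\text{for all }j .
\]
Fix such cells. Write $m_{ij}=v_i(I_j)$ and $e_{ij}=\min\{m_{ij},256h\}$. Agent $i$ picks $I_j$ with probability $p_{ij}=(m_{ij}+1/b)/2$, and
\begin{equation}\label{eq:p}
p_{ij}\ge h/4,\qquad p_{ij}\ge m_{ij}/2,\qquad\sum_ip_{ij}\le5s/2 .
\end{equation}

\emph{Step 2: thresholds.}
Let $\theta_j$ be the $\lceil u/32\rceil$-th largest of the numbers $m_{ij}$, $i\in U$. These thresholds are used only in the analysis. Call $i$ \emph{adequate} for $j$ if $m_{ij}\ge\theta_j$, and \emph{strong} for $j$ if $m_{ij}>\theta_j$. Each cell has at least $u/32$ adequate agents and fewer than $u/32$ strong ones. Since $\mu(I_j)\le4h$, we have $\theta_j\le128h$.

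Put $\Delta=1-\sum_j\theta_j$. Every agent's values sum to one, so
\begin{equation}\label{eq:excess}
\sum_j\max\{m_{ij}-\theta_j,0\}\ge\Delta\qquad\text{for \emph{every} agent }i .
\end{equation}
Define
\[
\varphi_{ij}=\frac{8}{u\min\{p_{ij},256h\}}\quad\text{if $i$ is strong for $j$},
\qquad\varphi_{ij}=0\quad\text{otherwise}.
\]
By~\eqref{eq:p}, $\varphi_{ij}\le32/s$ and $\varphi_{ij}e_{ij}\le16/u$.

\emph{Step 3: three likely events.}

(i) \emph{Every group contains at least $s/256$ adequate agents.} The expected number in a group is at least $(u/32)(h/4)=s/128$. By~\eqref{eq:chernoff}, this fails for a given cell with probability at most $e^{-s/1024}$.

(ii) \emph{Every group satisfies $\sum_{i\in G_j}\varphi_{ij}\le1$.} The expectation of the sum is
\[
\frac8u\sum_{i\text{ strong for }j}\max\Bigl\{1,\frac{p_{ij}}{256h}\Bigr\}
\le\frac8u\Bigl(\frac u{32}+\frac{5s/2}{256h}\Bigr)\le\frac12 .
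\]
The terms are independent and at most $32/s$. So this fails for a given cell with probability at most $e^{-s/192}$.

(iii) \emph{The gains $X_i=\varphi_{i,j(i)}(e_i-\theta_{j(i)})$ sum to at least $\Delta$.} The gains are independent and nonnegative, so we may assume $\Delta>0$. Let $i$ be strong for $j$. If $m_{ij}\le256h$, then
\[
p_{ij}\varphi_{ij}(e_{ij}-\theta_j)\ge\frac8u(m_{ij}-\theta_j).
\]
If $m_{ij}>256h$, then $e_{ij}-\theta_j\ge128h$, and so
\[
p_{ij}\varphi_{ij}(e_{ij}-\theta_j)\ge\frac8u\cdot\frac{m_{ij}/2}{256h}\cdot128h=\frac2u\,m_{ij}.
\]
Together with~\eqref{eq:excess}, this gives $\E X_i\ge2\Delta/u$.

Now truncate the gains at $\tau=8\Delta/s$. We claim that still
\[
\E\min\{X_i,\tau\}\ge2\Delta/u .
\]
If no cell gives agent $i$ a gain above $\tau$, the truncation changes nothing. If some cell does, she picks it with probability at least $h/4$, and $\tau h/4=2\Delta/u$. This proves the claim.

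The truncated gains lie in $[0,\tau]$, and their sum has expectation at least $2\Delta$. By~\eqref{eq:chernoff}, (iii) fails with probability at most $e^{-2\Delta/(8\tau)}=e^{-s/32}$. This bound does not depend on $\Delta$.

\emph{Step 4: the plan.}
Since $b\le u$, the failure probabilities add up to at most $4ue^{-s/1024}$. Suppose nothing fails. Give each $i\in G_j$ the fraction $\varphi_{ij}$. Then share the rest of the cell equally among the adequate members of $G_j$. This is possible by (ii), and by (i) it adds at most $256/s$ to each fraction. Hence
\[
f_ie_i\le\frac{16}u+\frac{256}s\cdot256h\le\frac{2^{17}}u .
\]
Every agent with $f_i>0$ is adequate for her cell, so $e_i\ge\theta_{j(i)}$. Therefore, by (iii),
\[
\sum_if_ie_i=\sum_j\theta_j+\sum_if_i(e_i-\theta_{j(i)})\ge(1-\Delta)+\sum_iX_i\ge1 .\qedhere
\]
\end{proof}

\subsection{From a plan to a round}

A round produces a division of the whole interval, which will later be given a small weight $\rho$ in a merge.

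\begin{lemma}[Round Lemma]\label{lem:roundcake}
Suppose there is a protocol with exponent $\alpha<1$ and constant $C$. Let $U,u,s,b$ be as above, with $s\ge2048\ln(8u)$. Let the agents have weights $w_i\in[a,2a]$, and let $0<\rho\le au/2^{18}$. Then there is a procedure that returns a division $P$ of $I$ into at most $2Cu$ intervals, and amounts $x'_i\in[0,w_i]$, such that:
\begin{enumerate}
\item $\sum_ix'_i=\rho$, and $\rho\,v_i(P_i)\ge x'_i$ for all $i$.
\item At most $4b$ agents have $0<x'_i<w_i$, and each of them has $w_i-x'_i\ge a/4$.
\end{enumerate}
The procedure is $\bigl((6+2C)u,\ \max\{6144u/s,\,Cs^{1-\alpha}\}\bigr)$-light.
\end{lemma}

\begin{proof}
Repeat Algorithm~\ref{alg:plan} until it returns a plan. With $L=3u$, $T=6144u/s$ and $q=4ue^{-s/1024}$, we have
\[
q(1+e^{L/T})\le8ue^{-s/2048}\le1 .
\]
By Lemma~\ref{lem:light}(b), this phase is $(6u,T)$-light. From here on we use only~\eqref{eq:plan} and $e_i\le256h$, so correctness does not depend on the likely events above.

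Let $V=\sum_if_ie_i\ge1$ and $x_i=\rho f_ie_i/V$. These amounts sum to $\rho$, and each is at most $2^{17}\rho/u\le a/2$. In each group, list the agents with $x_i>0$ in nonincreasing order of $e_i$, and apply the Rounding Lemma. All other agents get $x'_i=0$. This gives (2), and the total is still $\rho$.

For a listed agent put $y_i=x'_i/(\rho e_i)$. Part (3) of the Rounding Lemma, with $\kappa_i=1/e_i$, shows that the $y_i$ of each group sum to at most $1$. If a group has more than one positive $y_i$, then each of them satisfies
\begin{equation}\label{eq:y}
y_i\ge\frac{a/4}{\rho\cdot256h}\ge\frac{256}s .
\end{equation}
Scale the positive $y_i$ of $G_j$ up so that they sum to one. They now form a task of size $s$ on $I_j$, which we solve with the given protocol. If the list is empty, the cell is not needed, and we give it to any agent. An agent with $x'_i>0$ obtains
\[
\rho\,v_i(P_i)\ge\rho\,y_i\,v_i(I_{j(i)})\ge\rho\,y_ie_i=x'_i .
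\]
There are at most $b$ tasks. Each is $(Cs,Cs^{1-\alpha})$-light and produces at most $Cs$ intervals. Since $bs\le2u$, Lemma~\ref{lem:light}(a) completes the proof.
\end{proof}

\subsection{The amplification lemma}

The choice of $s$ balances the two terms in the Round Lemma. Large cells make an attempt reliable, while many cells make the delays of the inner protocol average out.

\begin{lemma}[Amplification Lemma]\label{lem:amp}
If there is a protocol with exponent $\alpha\in[0,1)$, then there is one with exponent $\beta=1/(2-\alpha)$.
\end{lemma}

\begin{algorithm}[h]
\caption{Solving a task of size $N$ with exponent $\beta=1/(2-\alpha)$.}\label{alg:main}
\begin{enumerate}
\item If $N<N_0$, run the protocol with exponent $\alpha$ and stop.
\item Normalize the task. Put $a=1/N$ and $s=\lceil N^\beta\rceil$. Let $U$ contain all agents.
\item For $t=1,\dots,B$: run a round on $U$ with parameters $s$ and $\rho$, and call its division $P^t$. Remove from $U$ every agent whose amount $x'_i$ is positive.
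\item Let $\bar w_i=w_i-x'_i$, where $x'_i=0$ for the agents still in $U$. Recursively divide $I$ among the agents with $\bar w_i>0$, with weights $48\bar w_i$, as a task of size $N/6$. Call the result $P'$.
\item Merge $P^1,\dots,P^B$ by Lemma~\ref{lem:merge}(a). Merge the result with $P'$ by Lemma~\ref{lem:merge}(b).
\end{enumerate}
\end{algorithm}

\begin{proof}
Let $C$ be the constant of the given protocol. Put
\[
\rho=\frac1{192\cdot2^{18}},\qquad B=188\cdot2^{18},\qquad\text{so that}\quad B\rho=\frac{47}{48}.
\]
Since $0<\beta<1$, we can choose $N_0$ such that for all $N\ge N_0$ the integer $s=\lceil N^\beta\rceil$ satisfies
\[
\max\{2048\ln(8N),\,1536B\}\le s\le N/192 .
\]
We show that Algorithm~\ref{alg:main} has exponent $\beta$.

\emph{The rounds are legal.} At any time, the agents settled in full have total weight at most $B\rho=47/48$. Each round settles at most $4b\le8N/s$ agents in part, and their total weight is at most $16/s$. Over all rounds, this is at most $16B/s\le1/96$. So $U$ always has weight at least $1/96$, and hence $N/192\le u\le N$. It follows that $2048\ln(8u)\le s\le u$ and $\rho\le au/2^{18}$, as the Round Lemma requires.

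\emph{The recursive call is legal.} The residual weights $\bar w_i$ sum to $1-B\rho=1/48$. Each positive one is at least $a/4$. So the weights $48\bar w_i$ sum to one, and the positive ones are at least $12/N\ge6/N$.

\emph{Correctness.} By the Merging Lemma, agent $i$ receives at least
\[
\frac{47}{48}\cdot\frac1B\sum_tv_i(P^t_i)+\frac1{48}v_i(P'_i)
=\rho\sum_tv_i(P^t_i)+\frac1{48}v_i(P'_i)\ge x'_i+\bar w_i=w_i .
\]

\emph{Intervals.} We show by induction on the recursion depth that the output has at most $C_1N$ intervals, where $C_1=12B^2C$. This is clear for $N<N_0$. Otherwise the first merge produces at most $2B^2CN$ intervals, and the second produces at most $3(2B^2CN+C_1N/6)=C_1N$.

\emph{Queries.} The choice of $\beta$ gives $\beta(1-\alpha)=1-\beta$. Therefore $u/s\le N^{1-\beta}$ and $s^{1-\alpha}\le2N^{1-\beta}$. So each of the $B$ rounds is $(O(N),O(N^{1-\beta}))$-light. The normalization and the merges take $O(N)$ queries in every run. Thus the steps other than the recursive call contribute a total of at most $C_2N$ in Lemma~\ref{lem:light}(a), for any $T\ge C_2N^{1-\beta}$, where $C_2$ is a constant.

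Put $C'=\max\{C_1,2C_2,CN_0\}$. For $N<N_0$ the algorithm is $(C'N,C'N^{1-\beta})$-light by the choice of $C'$. For $N\ge N_0$ the same follows by induction, because $C_2N+C'N/6\le C'N$.
\end{proof}

Start from Lemma~\ref{lem:base} and apply Lemma~\ref{lem:amp} repeatedly. The exponents are $0,\frac12,\frac23,\frac34,\dots$, so after finitely many steps we reach an exponent $\alpha\ge1-\varepsilon$, with some constant $C$. On a task of size $N$, the resulting protocol satisfies
\begin{equation}\label{eq:tail}
\Pr[Q\ge2CN]\le\exp(-N^{\alpha})\le\exp(-N^{1-\varepsilon}).
\end{equation}

Given $n$ agents, first ask each for her total value. Agents with total zero need nothing, and if all totals are zero then any division will do. Otherwise the remaining agents, with equal weights, form a task of size $n$. This proves Theorem~\ref{thm:cake}, with $c=2C+1$.

\section{A burnt cake and $n$ agents}\label{sec:burnt}

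For a burnt cake we use the same three layers. Two things change. A cost may not be under-reported, and every cell must be covered by agents who can afford it.

\subsection{Finding a plan}

Run Algorithm~\ref{alg:plan} as before. A \emph{plan} must now satisfy the first two conditions of~\eqref{eq:plan}, together with
\[
f_i=0\ \text{ whenever }v_i(I_{j(i)})>256h,\qquad\qquad\sum_if_ie_i\le1 .
\]
In particular, $e_i$ is the true cost of the cell for every agent with $f_i>0$.

\begin{lemma}\label{lem:planburnt}
For a burnt cake, Algorithm~\ref{alg:plan} fails with probability at most $4u\,e^{-s/1024}$.
\end{lemma}

\begin{proof}
Step 1 of Lemma~\ref{lem:plan}, including~\eqref{eq:p}, is unchanged.

Let $\theta_j$ be the $\lceil u/32\rceil$-th \emph{smallest} of the $m_{ij}$. Call $i$ adequate for $j$ if $m_{ij}\le\theta_j$, and strong for $j$ if $m_{ij}<\theta_j$. Again there are at least $u/32$ adequate agents and fewer than $u/32$ strong ones. At least $31u/32$ agents have cost at least $\theta_j$, so $\theta_j\le5h$. Hence an adequate agent has $e_{ij}=m_{ij}$ and $p_{ij}\le3h$.

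Define $\varphi_{ij}$ by the same formula, which now reads $\varphi_{ij}=8/(up_{ij})$ for strong agents. Events (i) and (ii) have the same probability bounds as before.

Put $\Delta=\sum_j\theta_j-1$ and $X_i=\varphi_{i,j(i)}(\theta_{j(i)}-e_i)\ge0$. Every agent's costs sum to one, so
\[
\E X_i=\frac8u\sum_j\max\{\theta_j-m_{ij},0\}\ge\frac{8\Delta}u .
\]
If $\Delta>0$, truncating at $\tau=8\Delta/s$ as before shows that $\sum_iX_i\ge\Delta$, except with probability $e^{-s/32}$. If $\Delta\le0$, this inequality always holds.

Build $f$ as in Step 4. It uses only adequate agents and obeys the same bound on $f_ie_i$. Finally,
\[
\sum_if_ie_i=\sum_j\theta_j-\sum_if_i(\theta_{j(i)}-e_i)\le(1+\Delta)-\sum_iX_i\le1 .\qedhere
\]
\end{proof}

\subsection{From a plan to a round}

\begin{lemma}\label{lem:roundburnt}
The Round Lemma holds for a burnt cake, with conclusion (1) replaced by
\[
\sum_ix'_i\le\rho,\qquad\text{and}\qquad\rho\,v_i(P_i)\le x'_i\ \text{ for all }i .
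\]
\end{lemma}

\begin{proof}
Find a plan by repeated attempts, and put $x_i=\rho f_ie_i\le a/2$. These amounts sum to at most $\rho$.

If some member of $G_j$ has cost zero for $I_j$, give her the whole cell, and set $x'_i=0$ throughout the group.

Otherwise, list the members with $f_i>0$ in nondecreasing order of $e_i$ and apply the Rounding Lemma. Unlisted members get $x'_i=0$. Part (3) of that lemma gives
\[
\sum_i\frac{x'_i}{\rho e_i}\ge\sum_i\frac{x_i}{\rho e_i}=1 ,
\]
where the sums run over the list. So the numbers $y_i=\min\{1,x'_i/(\rho e_i)\}$ sum to at least $1$. Take the shortest prefix of the list on which they sum to at least $1$. That sum is less than $2$.

Scale the positive $y_i$ of this prefix down so that they sum to one. If there is more than one, the calculation in~\eqref{eq:y} shows that each is still at least $1/s$; an entry that was capped at $1$ is still at least $1/2\ge1/s$. So they form a task of size $s$ on $I_j$, which we solve with the given protocol. A participant has $\rho\,v_i(P_i)\le\rho\,y_ie_i\le x'_i$, and the other members receive nothing.

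Conclusion (2) and the bounds on intervals and queries follow exactly as in Lemma~\ref{lem:roundcake}.
\end{proof}

\subsection{Amplification}

Use Algorithm~\ref{alg:main} with these rounds. Each round settles at most $\rho$, so the proof that the rounds are legal is unchanged.

Only Step 4 needs a modification, since the residual weights may now sum to more than $1/48$. Add agents with $\bar w_i>0$ one at a time, until their total residual weight $\bar W$ reaches $1/48$. Then $1/48\le\bar W\le1/48+2/N\le1/24$. Recurse on these agents only, with weights $\bar w_i/\bar W$. These weights are at least $24\cdot a/4=6/N$, so the task has size $N/6$.

Every agent has $v_i(P'_i)\le48\bar w_i$. In every round other than the one that removes her from $U$, she receives a piece of cost zero. Her final cost is therefore at most
\[
\rho\sum_tv_i(P^t_i)+\frac1{48}v_i(P'_i)\le x'_i+\bar w_i=w_i .
\]
The counts of intervals and queries are the same as before. So Lemma~\ref{lem:amp} and the bound~\eqref{eq:tail} hold for a burnt cake.

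Given $n$ agents, first ask each for her total cost. If some total is zero, that agent takes everything. Otherwise we have a task of size $n$. This proves Theorem~\ref{thm:burnt}.

\section{A lower bound on the failure probability}\label{sec:lower}

We describe an adversary that defeats a budget of $cn$ queries while making only $O(c^2n)$ binary decisions. A random profile makes the same decisions with probability $\exp(-O(c^2n))$.

Put $L=6c+7$ and $\xi=1/(16L^2)$, and assume $n\ge2\cdot3^L$. Let $\sigma=1$ for a cake and $\sigma=-1$ for a burnt cake.

\subsection{The valuations}

Consider the complete ternary tree of depth $L$. Its root is $[0,1]$, and the children of a node are its three closed thirds. A \emph{labeling} chooses, at each internal node, either the left or the right edge to be \emph{heavy}.

A node at depth $d$, with $k$ heavy edges on its path from the root, is given mass
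\[
3^{-d}\bigl(1+\sigma\xi(3k-d)\bigr).
\]
The masses of three siblings sum to the mass of their parent. Spreading the mass uniformly inside each leaf defines a measure of total $1$. We have $|\xi(3k-d)|\le2L\xi<1/100$. So the density is at least $1/2$ everywhere, and every child has less than half of its parent's mass.

\subsection{The adversary}

The adversary keeps a partial labeling for each agent. To \emph{reveal} a point, it goes down the tree and labels every unlabeled internal node that contains the point. If the point lies in the left half of the node, the right edge is made heavy. Otherwise the left edge is made heavy. In both cases, the heavy child does not contain the point.

A point may be specified by its position, in which case halves are measured by length. It may also be specified by the mass to its left, in which case halves are measured by mass. This is well defined, because the mass of a node, and the mass to its left, depend only on the labels of its proper ancestors. Once the point is revealed, both its position and the mass to its left are determined.

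For each agent, the adversary first reveals $0$ and $1$. For an evaluation query, it reveals the two endpoints. For a cut query, it reveals the starting point and then the point with the required mass to its left. The answers are valid for every completion of the labeling. Each revealed point causes at most $2L$ nodes to be labeled.

Call a leaf \emph{revealed} if it contains a revealed point. Let $H_i$ be the largest number of heavy edges on the path to a revealed leaf of agent $i$.

Revealing a point raises $H_i$ by at most one. Indeed, consider the path to a leaf that contains the new point. The deepest previously labeled node on this path is an ancestor of an earlier revealed leaf. The edge leaving that node may be heavy, but no later edge is. If the path has no previously labeled node, it has no heavy edge at all. Hence, after $q_i$ queries to agent $i$,
\begin{equation}\label{eq:H}
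H_i\le2q_i+2 .
\end{equation}

\begin{lemma}\label{lem:adversary}
For any fixed outcome of its random choices, an always-correct protocol cannot stop within $cn$ queries against this adversary.
\end{lemma}

\begin{proof}
Suppose it stops and returns $P$. Complete the labelings arbitrarily, and put $z_i=3H_i-L$. Then $|z_i|\le2L$, and~\eqref{eq:H} gives
\[
\frac1n\sum_iz_i\le6c+6-L=-1 .
\]
On the revealed leaves of agent $i$, her density is at most $1+\xi z_i$ for a cake, and at least $1-\xi z_i$ for a burnt cake.

Call an interval between two consecutive revealed points of agent $i$ a \emph{gap}. Two observations about gaps will be used.
\begin{itemize}
\item Moving mass within a gap does not invalidate any answer. So $P$ must remain proportional after such a move.
\item A gap of length at most $2/n\le3^{-L}$ is covered by the leaves that contain its endpoints, and these leaves are revealed.
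\end{itemize}
Write $|P_i|$ for the length of $P_i$, so that $\sum_i|P_i|=1$.

\emph{Cake.} If a gap has a subinterval outside $P_i$, move all its mass there. It follows that the gaps contained in $P_i$, up to finitely many points, have total mass at least $1/n$. If $|P_i|\le2/n$, these gaps are covered by revealed leaves, and so
\[
|P_i|\ge\frac1{n(1+\xi z_i)}\ge\frac{1-\xi z_i}n .
\]
If $|P_i|>2/n$, the same lower bound is immediate. Summing gives $\sum_i|P_i|\ge1+\xi$, a contradiction.

\emph{Burnt cake.} If a gap has a subinterval inside $P_i$, move all its mass there. It follows that these gaps have total mass at most $1/n$. The original density is at least $1/2$, so each of them has length at most $2/n$ and is covered by revealed leaves. They cover $P_i$ up to finitely many points, and so
\[
|P_i|\le\frac1{n(1-\xi z_i)}\le\frac{1+\xi z_i+2\xi^2z_i^2}n\le\frac{1+\xi z_i+\xi/2}n .
\]
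Summing gives $\sum_i|P_i|\le1-\xi/2$, again a contradiction.
\end{proof}

\subsection{A random profile}

Fix the protocol's random choices and run it against the adversary for $cn$ queries. At most $2L(2cn+2n)\le8Lcn$ nodes get labeled.

Now choose all labels of all agents independently and uniformly. With probability at least $2^{-8Lcn}$, they agree with the adversary's labels. In that case the protocol receives the same answers, since cut points are unique for positive densities. By Lemma~\ref{lem:adversary}, it then makes more than $cn$ queries.

This holds for every outcome of the protocol's random choices. By averaging, on one of the finitely many profiles the protocol makes more than $cn$ queries with probability at least $2^{-8Lcn}=\exp(-O(c^2n))$. This proves Theorem~\ref{thm:lower}.

\section{Future Work}

The constant in Theorems~\ref{thm:cake} and~\ref{thm:burnt} is very large, and it grows with each application of the Amplification Lemma. In particular, our proof does not allow $\varepsilon$ to tend to zero within a fixed linear budget. The remaining gap to Theorem~\ref{thm:lower} is the following:
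\begin{quote}
Can a proportional division be found within $O(n)$ queries with probability $1-\exp(-\Omega(n))$?
\end{quote}

\end{document}
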